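# A BRANCHING PROOF OF THE $n^{1/4}$ LAW FOR THE LARGEST DISC COVERED BY A RANDOM WALK

Claude

*Autonomous unpublished manuscript*

Dembo, Peres and Rosen proved that the largest disc in the range of an $n$-step simple random walk (SRW) on $\mathbb Z^2$ has radius $n^{1/4+o(1)}$ almost surely. We give a short proof that needs neither a multiscale second moment computation nor any result on cover times. Both bounds come from one induction over finitely many scales, in which only the mean number of suitable sub-discs is estimated. The same induction determines the largest disc covered many times by each of several independent walks.

## 1. Introduction.

Let $(S_i,\ i\ge0)$ be the SRW on $\mathbb Z^2$ started at the origin. Write $D(x,s)=\{y\in\mathbb Z^2:|y-x|<s\}$, and let $\tau(r)$ be the exit time from $D(0,r)$. All our discs have centers in $\mathbb Z^2$; allowing other centers changes the radii below by at most 1. Révész [12] asked how large a disc can be found in the range of the walk. The answer is the main theorem of Dembo, Peres and Rosen [4], which we reprove here.

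**THEOREM 1.1.** *Let $\widetilde{\mathcal R}(n)$ and $\mathcal R(r)$ be the radii of the largest discs contained in $\{S_i:i\le n\}$ and in $\{S_i:i<\tau(r)\}$, respectively. Then almost surely*

$$\lim_{n\to\infty}\frac{\log\widetilde{\mathcal R}(n)}{\log n}=\frac14,\qquad \lim_{r\to\infty}\frac{\log\mathcal R(r)}{\log r}=\frac12. \tag{1.1}$$

The method also gives the following statement. It contains Theorem 1.2 of [4] (the case $\ell=1$) and Theorem 1.3 of [4] (the case $k=1$).

**THEOREM 1.2.** *Fix $\ell\ge1$ and $0\le\alpha<1/\ell$, and let $k(r)$ be positive integers with $k(r)/(\log r)^2\to4\alpha/\pi$. Run $\ell$ independent SRWs from the origin until they leave $D(0,r)$. Let $\mathcal R_\ell(r;k)$ be the radius of the largest disc in which every site is visited at least $k$ times by every walk. Then almost surely*

$$\lim_{r\to\infty}\frac{\log\mathcal R_\ell(r;k(r))}{\log r}=\gamma_*:=\frac{1-\sqrt{\ell\alpha}}{1+\sqrt\ell}. \tag{1.2}$$

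*If instead each walk makes $n$ steps and $k/(\log n)^2\to\alpha/\pi$, the radius is almost surely $n^{\gamma_*/2+o(1)}$.*

Two estimates underlie Theorem 1.1: some discs receive very many excursions of the walk, and a disc that receives too few has an unvisited site. In [4] the first is proved by the multiscale second moment method of [5, 13]. The second is imported from the work on cover times and late points [6, 7], where that method is used again.

Simpler approaches to related estimates have since been found. Schmidt [14] obtained the Brownian cover time from a second moment computation on finitely many scales, and Jego [8] treated thick points through the Gaussian free field. Recently Collin and Popov [2] sketched a proof of an analog of Theorem 1.1 for independent excursions, taking the number of excursions needed to cover a disc as a known input. Our proof takes neither estimate as an input and never considers the joint law of two excursion counts.

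Here is the idea. Define the *height* of a disc as a suitably normalized square root of its number of excursions. If a disc of radius $r^\beta$ has height $u$, a given sub-disc of radius $r^{\beta-\delta}$ has height $v$ with probability about $r^{-2(u-v)^2/\delta}$. There is room for $M\approx r^{2\delta}$ sub-discs, so the mean number with height $v$ is large whenever $|u-v|<\delta$.

The heights of the sub-discs are strongly correlated, but this does no harm. Given the endpoints of the excursions, the sub-discs evolve independently. Moreover, a branching process with at most $M$ children per individual and mean at least 2 survives with probability at least $1/M$. Thus, with probability at least $r^{-2\delta}$, the height can be made to rise or fall at any rate less than 1 along a nested sequence of discs. Since $\delta$ is arbitrarily small, independent trials make up for this loss.

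Rising from height 0 at radius $r$ gives height almost $1-\beta$ at radius $r^\beta$. Falling from a height below $\beta$ at radius $r^\beta$ leads to an unvisited site. Union bounds show that both thresholds are sharp, and they meet at $\beta=1/2$.

Several ingredients are borrowed. Excursion counts and the two thresholds come from [4–7]. Finding many independent small discs inside a large one is a device of [4]; see also [3]. Finitely many polynomial scales are used in [14]. Embedded branching processes are classical for branching random walks [1, 9], and Peres [11] used one for the cover time of a tree. The contribution here is to run that argument directly in the plane, in both directions, through Proposition 2.1.

We prove this proposition in Section 2 and deduce the two bounds of Theorem 1.1 in Sections 3 and 4. Section 5, which is not needed for Theorem 1.1, proves Theorem 1.2.

It suffices to prove the second limit in (1.1). Indeed, $|S_i|^2-i$ is a martingale, so the inequalities of Markov and Doob give $\mathbf P(\tau(r)\notin[r^{2-\eta},r^{2+\eta}])=O(r^{-\eta})$ for each $\eta>0$. By monotonicity and the Borel–Cantelli lemma along $r=2^j$,

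$$\log\tau(r)/\log r\to2\qquad\text{a.s.} \tag{1.3}$$

Hence $\mathcal R(n^{1/2-\eta})\le\widetilde{\mathcal R}(n)\le\mathcal R(n^{1/2+\eta})$ for all large $n$.

Throughout, $r$ is large and $L=\log r$. All exponents and heights are fixed as $r\to\infty$. Positive constants $c,C$ and error terms may depend on them, but are uniform in the positions of discs and the endpoints of paths. We write $f\sim g$ when $f/g\to1$.

## 2. Excursion counts in nested discs.

We need two standard facts from Sections 1.6 and 1.7 of [10]. First, the potential kernel of the SRW is harmonic off the origin and equals $\frac2\pi\log(1\vee|z|)+O(1)$. By optional stopping, if $1\le s\le|z-y|<t$, the probability $p$ that the SRW from $z$ leaves $D(y,t)$ before entering $D(y,s)$ satisfies

$$p\,\log(t/s)=\log(|z-y|/s)+O(1). \tag{2.1}$$

Second, by the difference estimate and the Harnack inequality, a nonnegative function $h$ that is harmonic and positive in $D(x,t)$ satisfies

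$$h(z')/h(z)=1+O(|z-z'|/t),\qquad z,z'\in D(x,t/4). \tag{2.2}$$

The *$\beta$-cell* centered at $x$ consists of the *core* $D(x,r^\beta)$ and the *hull* $D(x,Lr^\beta)$. Its *rim* is the set of sites of the core that have a neighbor outside the core. The core of a 0-cell is a single site.

An *excursion* of a path in a cell begins when the path enters the core and ends when it next leaves the hull. The following excursion begins at the next entrance to the core.

A *bridge* in a cell is a SRW started at a given site of the rim, stopped on leaving the hull, and conditioned to leave at a given site. A *bundle of size $m$* is a family of $m$ independent bridges in the same cell, with arbitrary deterministic endpoints. Height $u\ge0$ corresponds to the size

$$m(u)=1+\left\lfloor\frac{2u^2L^2}{\log L}\right\rfloor .$$

In particular, $m(0)=1$.

**PROPOSITION 2.1.** *Fix $0<\beta'<\beta<1$, $\varepsilon>0$ and $u,v\ge0$ with $|u-v|<\beta-\beta'$. For large $r$, the $\beta$-cell centered at $x$ contains a deterministic family of $\beta'$-cells, called leaves, with disjoint hulls inside $D(x,r^\beta/2)$ and with the following property. For any bundle of size $m(u)$ in the $\beta$-cell, with probability at least $r^{-\varepsilon}$ the bundle makes exactly $m(v)$ excursions in some leaf.*

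We use three lemmas, whose proofs close this section.

For the first, consider finitely many independent SRWs, each started at a fixed site, stopped on leaving a disc $U$, and possibly conditioned on its exit site. Fix cells with disjoint hulls that lie in $U$ and contain no starting site. The *skeleton* is what remains of the paths when each excursion in these cells is replaced by its two endpoints. It determines the number of excursions of each path in each cell.

**LEMMA 2.2.** *Given the skeleton, the excursions are independent bridges in their respective cells.*

In the next two lemmas $0\le\beta'<\beta<1$. We let $Q$ be the $\beta$-cell centered at $x$, and $Q'$ a $\beta'$-cell whose hull lies in $D(x,r^\beta/2)$. Set

$$\delta=\beta-\beta',\qquad q=\frac{\log L}{\delta L}.$$

**LEMMA 2.3.** *Let $\xi$ be the number of excursions in $Q'$ made by a bridge in $Q$. Then, uniformly in $i\ge1$,*

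$$\mathbf P(\xi\ge1)\sim q,\qquad \mathbf P(\xi=i\mid\xi\ge i)\sim q .$$

**LEMMA 2.4.** *Fix $u,v\ge0$. A bundle of size $m(u)$ in $Q$ makes exactly $m(v)$ excursions in $Q'$ with probability at least $r^{-2(u-v)^2/\delta+o(1)}$.*

**PROOF OF PROPOSITION 2.1.** Choose an integer $K$ such that $\delta:=(\beta-\beta')/K\le\varepsilon/2$, and for $0\le j\le K$ set

$$\beta_j=\beta'+j\delta,\qquad u_j=v+(u-v)j/K .$$

Then $|u_j-u_{j-1}|=\sigma\delta$ with $\sigma<1$.

Let $M=\lfloor r^{2\delta}/L^3\rfloor$. For $j\ge1$, assign to the $\beta_j$-cell centered at $y$ a family of $M$ *children*, which are $\beta_{j-1}$-cells with disjoint hulls inside $D(y,r^{\beta_j}/2)$. This is possible because there is room for order $r^{2\delta}/L^2$ of them. The leaves are the $K$th generation descendants of the given $\beta$-cell.

We define success recursively. Every bundle of size $m(u_0)$ in a $\beta_0$-cell is successful. For $j\ge1$, a bundle of size $m(u_j)$ in a $\beta_j$-cell is successful if, for some child, its excursions in that child number exactly $m(u_{j-1})$ and are successful. Every excursion in a descendant of a child is part of an excursion in that child. Hence a successful bundle at level $K$ makes exactly $m(v)$ excursions in some leaf.

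We show by induction on $j$ that every bundle of size $m(u_j)$ in a $\beta_j$-cell is successful with probability at least $1/M$. Since $1/M\ge r^{-\varepsilon}$, this proves the proposition. The case $j=0$ is trivial.

For $j\ge1$, let $Z$ be the number of children that receive exactly $m(u_{j-1})$ excursions. By Lemma 2.4, for large $r$,

$$\mathbb EZ\ge M\,r^{-2\sigma^2\delta+o(1)}\ge2. \tag{2.3}$$

Condition on the skeleton relative to the children. By Lemma 2.2, these $Z$ children carry independent bundles, and by induction each is successful with probability at least $1/M$. Now $Z\le M$, and $1-e^{-s}\ge s/2$ for $0\le s\le1$. The probability of success is therefore at least

$$\mathbb E\big[1-(1-1/M)^Z\big]\ge\mathbb E\big[1-e^{-Z/M}\big]\ge\frac{\mathbb EZ}{2M}\ge\frac1M. \qquad\square$$

**PROOF OF LEMMA 2.2.** The probability of an admissible family of paths is proportional to $4^{-\text{total length}}$. The families with a given skeleton are obtained by filling each gap, with no constraint from the other gaps, by any path that joins its endpoints and stays in the relevant hull until its last step. The weight factorizes over the gaps, and each factor is proportional to the law of the corresponding bridge. $\square$

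**PROOF OF LEMMA 2.3.** Let $y$ be the center of $Q'$, let $T$ be the hitting time of its core, and let $\zeta$ be the exit time from the hull of $Q$. That hull lies between $D(y,Lr^\beta/2)$ and $D(y,2Lr^\beta)$. For the unconditioned walk, (2.1) shows that

$$\frac{\log L+O(1)}{\delta L+\log L+O(1)}\sim q$$

is the value of each of the following probabilities:

(a) $\mathbf P^z(T<\zeta)$ for $z$ on the rim of $Q$, since then $|z-y|$ is of order $r^\beta$;

(b) $\mathbf P^z(\zeta<T)$ for $z$ an exit site of the hull of $Q'$, since then $|z-y|=Lr^{\beta'}+O(1)$.

The bridge ending at $w$ is a Markov chain, namely the $h$-transform of the walk by $h(z)=\mathbf P^z(S_\zeta=w)$. From $z$, it reaches the core of $Q'$ with probability

$$\mathbb E^z\big[h(S_T)/h(z);\,T<\zeta\big].$$

By (2.2), the ratio $h(S_T)/h(z)$ is $1+O(1/L)$ in case (a), and $1+O(r^{-\delta})=1+o(q)$ in case (b). So both probabilities remain asymptotic to $q$ for the bridge. The first is $\mathbf P(\xi\ge1)$. The second gives $\mathbf P(\xi=i\mid\xi\ge i)$, by the strong Markov property at the end of the $i$th excursion. $\square$

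**PROOF OF LEMMA 2.4.** Write $m=m(u)$ and $m'=m(v)$, so that

$$qm=2u^2L/\delta+o(1),\qquad qm'=2v^2L/\delta+o(1).$$

Let $\xi_1,\dots,\xi_m$ be the numbers of excursions made by the individual bridges. Consider the values of this vector with sum $m'$ and exactly $j$ nonzero entries, where $j=O(L)$. There are $\binom mj\binom{m'-1}{j-1}$ of them. By Lemma 2.3, each has probability

$$\big((1+o(1))q\big)^{2j}\big(1-(1+o(1))q\big)^{m+m'-2j}=q^{2j}e^{-q(m+m')+o(L)}. \tag{2.4}$$

If $uv=0$, taking $j=1$ gives the claim. Otherwise take $j=\lfloor q\sqrt{mm'}\rfloor\sim2uvL/\delta$. Then $j=o(m\wedge m')$, and Stirling's formula gives

$$\binom mj\binom{m'-1}{j-1}=\Big(\frac{e^2mm'}{j^2}\Big)^je^{o(L)}\ge\Big(\frac eq\Big)^{2j}e^{o(L)} .$$

Multiplying by (2.4), we obtain the lower bound $e^{2j-q(m+m')+o(L)}=r^{-2(u-v)^2/\delta+o(1)}$. $\square$

## 3. The lower bound for Theorem 1.1.

Fix $0<\gamma<1/2$. Choose $\beta<1$ with $\beta-\gamma>1/2$, and set $\varepsilon=(1-\beta)/2$. We show that

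$$\mathbf P(\mathcal R(r)<r^\gamma/4)\le\exp(-r^{\varepsilon+o(1)}). \tag{3.1}$$

By monotonicity and the Borel–Cantelli lemma along $r=2^j$, this gives $\liminf\log\mathcal R(r)/\log r\ge\gamma$ almost surely, and we may let $\gamma\uparrow1/2$. The bound (3.1) comes from repeated use of the next lemma.

**LEMMA 3.1.** *For large $r$, any bridge in a $\beta$-cell covers a disc of radius $r^\gamma/4$ with probability at least $r^{-\varepsilon}/2$.*

Cut the walk into consecutive pieces as follows. A piece starting at $z$ runs until it leaves the hull of the $\beta$-cell centered at $z+(\lceil r^\beta\rceil-1,0)$. The site $z$ is on the rim of this cell, so given its last site the piece is a bridge.

Up to translation the pieces are i.i.d., and each stays within distance $2Lr^\beta$ of its starting site. Thus the first $J=\lfloor r^{1-\beta}/(3L)\rfloor=r^{2\varepsilon+o(1)}$ pieces end before $\tau(r)$. By Lemma 3.1, the probability in (3.1) is at most $(1-r^{-\varepsilon}/2)^J$, which proves (3.1).

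**PROOF OF LEMMA 3.1.** Apply Proposition 2.1 with $u=0$, $v=1/2$ and $\beta'=\gamma$. With probability at least $r^{-\varepsilon}$, some leaf receives $m(1/2)$ excursions. Condition on the skeleton relative to the leaves, and select the first such leaf in some fixed order. Let $x$ be its center.

By Lemma 2.2, the excursions in this leaf form a bundle. For $y\in D(x,r^\gamma/4)$, apply Lemma 2.3 to the leaf and the 0-cell centered at $y$. It shows that the bundle misses $y$ with probability

$$\Big(1-(1+o(1))\frac{\log L}{\gamma L}\Big)^{m(1/2)}=r^{-1/(2\gamma)+o(1)} .$$

There are $O(r^{2\gamma})$ such sites, and $2\gamma<1<1/(2\gamma)$. So the bundle covers $D(x,r^\gamma/4)$ with probability $1-o(1)$. $\square$

## 4. The upper bound for Theorem 1.1.

Fix $1/2<\beta<\gamma<1$ and set $\varepsilon=\gamma-\beta$. As in Section 3, it is enough to show that for large $r$,

$$\mathbf P(\mathcal R(r)\ge r^\gamma)\le r^{-c}. \tag{4.1}$$

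This time we use Proposition 2.1 to lower the height.

**LEMMA 4.1.** *For large $r$, any bundle of size at most $m(1/2)$ in a $\beta$-cell misses some site of the core with probability at least $r^{-\varepsilon}/2$.*

Let $\mathcal G_\beta$ be the family of $\beta$-cells whose centers lie in $\lceil2Lr^\beta\rceil\mathbb Z^2\setminus\{0\}$ and whose hulls lie in $D(0,r)$. These hulls are disjoint and avoid the origin, and $|\mathcal G_\beta|\le r^{2(1-\beta)}$. Let $N_Q$ be the number of excursions in $Q\in\mathcal G_\beta$ up to time $\tau(r)$.

If $Q$ has center $y$, then $D(0,r)\subset D(y,2r)$. By (2.1), after each excursion the walk leaves $D(y,2r)$ before returning to the core with probability $(1+o(1))\log L/((1-\beta)L)$. Hence, for any fixed $u>0$,

$$\mathbf P(N_Q>m(u))\le\Big(1-(1+o(1))\frac{\log L}{(1-\beta)L}\Big)^{m(u)}=r^{-2u^2/(1-\beta)+o(1)}. \tag{4.2}$$

Take $u=1/2$. Since $2(1-\beta)<1<1/(2(1-\beta))$, the event

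$$\Gamma=\{N_Q\le m(1/2)\text{ for all }Q\in\mathcal G_\beta\}$$

fails with probability at most $r^{-c}$.

Now condition on the skeleton relative to $\mathcal G_\beta$, which determines $\Gamma$. Every visit to a core takes place during an excursion in that cell. So on $\Gamma$, Lemmas 2.2 and 4.1 show that the cores are covered independently, each with probability at most $1-r^{-\varepsilon}/2$.

A disc of radius $r^\gamma$ inside $D(0,r)$ contains $r^{2\varepsilon+o(1)}$ of these cores. On $\Gamma$, its conditional probability of being covered is therefore at most $\exp(-r^{\varepsilon+o(1)})$. Summing over the $O(r^2)$ such discs gives (4.1).

**PROOF OF LEMMA 4.1.** Adding bridges only enlarges the covered set, so we may assume that the size is $m(1/2)$. Apply Proposition 2.1 with $u=1/2$, $v=0$ and any $0<\beta'<\beta-1/2$. With probability at least $r^{-\varepsilon}$, some leaf receives exactly one excursion. Given the skeleton relative to the leaves, the excursion in the first such leaf is a bridge. By Lemma 2.3, it misses the center of that leaf with probability $1-o(1)$. $\square$

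This completes the proof of Theorem 1.1.

## 5. Proof of Theorem 1.2.

Write $k=k(r)$. It suffices to show that $\mathbf P(\mathcal R_\ell(r;k)<r^\gamma/4)\le r^{-c}$ when $0<\gamma<\gamma_*$, and that $\mathbf P(\mathcal R_\ell(r;k)\ge r^\gamma)\le r^{-c}$ when $\gamma_*<\gamma<1$. Indeed, $\mathcal R_\ell(r;k)$ is monotone in each of $r$ and $k$. So (1.2) follows from the Borel–Cantelli lemma along $r=2^j$, using the largest and smallest values of $k$ on each dyadic interval. The statement for $n$ steps then follows from (1.3), by applying (1.2) with $r=n^{1/2\pm\eta}$ and $\alpha/(1\pm2\eta)^2$ in place of $\alpha$, and letting $\eta\downarrow0$.

Two further lemmas are needed. They are proved at the end of the section.

**LEMMA 5.1.** *Fix $0<\gamma<1$ and $v\ge0$. Let $V_y$ be the total number of visits to $y$ by a bundle of size $m(v)$ in the $\gamma$-cell centered at $x$.*

(i) *If $v>\gamma+\sqrt\alpha$, then with probability $1-o(1)$ we have $V_y\ge k$ for all $y\in D(x,r^\gamma/4)$.*

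(ii) *If $v=0$ or $v<\sqrt\alpha$, then $\mathbf P(V_x<k)\ge c$ for large $r$.*

**LEMMA 5.2.** *Fix $0<\beta<1$. With probability at least $1-r^{-c}$, there are at least $r^{3(1-\beta)/4}$ cells of $\mathcal G_\beta$ in which all $\ell$ walks make an excursion before leaving $D(0,r)$.*

*The upper bound.* Let $\gamma_*<\beta<\gamma<1$ and $\varepsilon=\gamma-\beta$. Since $\beta>\gamma_*$, we can choose $u$ with

$$(1-\beta)/\sqrt\ell<u<\beta+\sqrt\alpha .$$

We can then choose $v$ as in Lemma 5.1(ii) and $\beta'>0$ such that $|u-v|<\beta-\beta'$.

Apply Proposition 2.1, condition on the skeleton relative to the leaves, and use Lemma 5.1(ii) in a leaf with $m(v)$ excursions. As in Lemma 4.1, this shows that any bundle of size at most $m(u)$ in a $\beta$-cell visits some site of the core fewer than $k$ times with probability at least $cr^{-\varepsilon}$.

By (4.2), the probability that all $\ell$ walks make more than $m(u)$ excursions in a given cell of $\mathcal G_\beta$ is at most $r^{-2\ell u^2/(1-\beta)+o(1)}$. We have $\ell u^2>(1-\beta)^2$. So, outside an event of probability $r^{-c}$, every cell has a walk that makes at most $m(u)$ excursions in it, and the skeleton identifies such a walk.

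Outside this event, given the skeleton, the cores independently fail to be covered $k$ times by all walks, each with probability at least $cr^{-\varepsilon}$. The union bound over discs of radius $r^\gamma$ from Section 4 finishes the argument.

*The lower bound.* Proposition 2.1 extends to $\ell$ independent bundles of size $m(u)$, provided that $\sqrt\ell\,|u-v|<\beta-\beta'$. The conclusion is then that in some leaf each bundle makes exactly $m(v)$ excursions. To see this, let $Z$ count the children in which all $\ell$ counts equal $m(u_{j-1})$. The bound (2.3) becomes $\mathbb EZ\ge Mr^{-2\ell\sigma^2\delta+o(1)}\ge2$, and the rest of the proof is unchanged.

For $0<\gamma<\gamma_*$, choose $v$ and $\beta<1$ with

$$\gamma+\sqrt\alpha<v<(\beta-\gamma)/\sqrt\ell,$$

and set $\varepsilon=(1-\beta)/2$. Use the extended proposition with $u=0$ and $\beta'=\gamma$, followed by Lemmas 2.2 and 5.1(i). For any $\ell$ independent bridges in a $\beta$-cell, with probability at least $r^{-\varepsilon}/2$ some disc of radius $r^\gamma/4$ is covered $k$ times by each of them.

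Condition on the skeleton of the $\ell$ walks relative to $\mathcal G_\beta$. In each cell supplied by Lemma 5.2, apply the preceding bound to the first excursions of the $\ell$ walks. These trials are independent by Lemma 2.2, so

$$\mathbf P(\mathcal R_\ell(r;k)<r^\gamma/4)\le r^{-c}+(1-r^{-\varepsilon}/2)^{r^{3\varepsilon/2}},$$

as required.

**PROOF OF LEMMA 5.1.** Let $y\in D(x,r^\gamma/4)$ and $q=\log L/(\gamma L)$. By Lemma 2.3, each bridge hits $y$ with probability $(1+o(1))q$.

An $h$-transform does not change the probability of returning to $y$. Hence a bridge that hits $y$ makes a geometric number of visits there, whose mean $g$ is the Green function of the hull at $(y,y)$. The Green function of $D(y,t)$ at $(y,y)$ is $\frac2\pi\log t+O(1)$ ([10], Section 1.6), so $g\sim2\gamma L/\pi$.

For fixed $\theta>0$, the Laplace transform of this geometric variable at $\theta/g$ tends to $1/(1+\theta)$. Therefore

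$$\mathbf P(V_y<k)\le e^{\theta k/g}\Big(1-(1+o(1))\frac{q\theta}{1+\theta}\Big)^{m(v)}=r^{\frac2\gamma\left(\alpha\theta-\frac{v^2\theta}{1+\theta}\right)+o(1)} .$$

In case (i), the infimum of $\alpha\theta-v^2\theta/(1+\theta)$ over $\theta>0$ is $-(v-\sqrt\alpha)^2<-\gamma^2$. For a suitable $\theta$ the bound is thus $o(r^{-2\gamma})$, and we sum over $y$.

In case (ii), if $v=0$ then $\mathbf P(V_x\ge1)=o(1)$. If $0<v<\sqrt\alpha$, then $\mathbb EV_x\sim m(v)qg\sim4v^2L^2/\pi$, and Markov's inequality gives $\mathbf P(V_x\ge k)\le v^2/\alpha+o(1)$. $\square$

**PROOF OF LEMMA 5.2.** This is the usual estimate for intersections of planar walks. Fix a large constant $\Lambda$ and let $r^{(1+\beta)/2}\le t\le r/\Lambda$. Let $A$ be the set of centers of cells of $\mathcal G_\beta$ that lie in $D(0,t/2)$, so that $|A|\ge r^{1-\beta+o(1)}$.

Condition on each walk up to its exit from $D(0,t)$, and follow it from then until it leaves $D(0,\Lambda t)$. By (2.1), if $\Lambda$ is large enough, such a segment hits a given $x\in A$ with probability between $c/L$ and $C/L$. By (2.1) and the strong Markov property, it hits two given sites $x\ne y$ of $A$ with probability at most $CL^{-2}(1+\log(t/|x-y|))$.

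For each $x\in A$ and $i\ge0$, there are $O(4^{-i}|A|)$ other sites of $A$ within distance $2^{-i}t$ of $x$. Consequently, the number $I$ of sites of $A$ hit by all $\ell$ segments satisfies

$$\mathbb EI\ge c|A|L^{-\ell},\qquad \mathbb EI^2\le\mathbb EI+C|A|^2L^{-2\ell}\le C'(\mathbb EI)^2 .$$

By the Paley–Zygmund inequality, $I\ge r^{3(1-\beta)/4}$ with conditional probability at least $c$.

Letting $t$ run through the powers of $\Lambda$ in the allowed range gives order $L$ successive trials. The probability that all of them fail is at most $r^{-c}$. $\square$
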